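\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\tf}{\mathfrak t}
\newcommand{\SWp}{\mathcal{SW}}

\title{A localisation formula for the families Bauer-Furuta invariant of a free involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the families Bauer-Furuta invariant of the mapping torus of a free involution in terms of ordinary Seiberg-Witten invariants. The formula shows that the smooth isotopy class of a deck transformation remembers Seiberg-Witten invariants of the quotient modulo 4. It requires no connected sum decomposition. We use it to construct irreducible symplectic 4-manifolds in a fixed homeomorphism type, with $c_1^2$ as large as desired, whose Torelli groups have arbitrarily large abelian quotients. We also find infinitely many topologically conjugate free involutions of one 4-manifold which are not smoothly conjugate even up to isotopy.
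\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism is exotic if it is isotopic to the identity topologically but not smoothly. On a closed, simply connected 4-manifold $X$, the topologically trivial mapping classes are exactly those acting trivially on homology \cite{Quinn,GGHKP}. They form the Torelli group $\mathcal T(X)$. Starting with Ruberman \cite{Ruberman}, exotic diffeomorphisms have mostly been detected by applying a connected sum formula to a mapping torus. The formulae of Baraglia-Konno \cite{BKglue} and Tomlin \cite{Tomlin} are of this kind, and they have no content for irreducible manifolds. Irreducible examples have been found by other means, by Baraglia-Konno \cite{BKirr} and Kang-Park-Taniguchi \cite{KPT} among others, but little is known about the size of their Torelli groups.

In this paper the connected sum decomposition is replaced by a symmetry. Let $X$ be closed, oriented and simply connected with $b^+(X) = 4h-1$. Let $\s$ be a spin$^c$ structure of expected dimension $d(\s) = 0$ with $SW(X,\s)$ even. If a diffeomorphism $f$ preserves $\s$ and the orientations of $X$ and $H^+(X)$, then the non-equivariant families Bauer-Furuta class of its mapping torus gives an isotopy invariant
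\[ \Phi(f,\s) \in \pi_2^s = \Z_2. \]
Invariants of this type were used by Kronheimer-Mrowka \cite{KM} and Baraglia \cite{Baraglia} to study connected sums. We recall the definition in Section 2.

\begin{theorem}[Localisation Formula]\label{A}
Let $\iota$ be a free, orientation preserving involution of $X$ with quotient $Y$. Let $\s$ be an $\iota$-invariant spin$^c$ structure with $d(\s)=0$, and let $\tf_\pm$ be the two spin$^c$ structures on $Y$ which pull back to $\s$. Then
\begin{equation}\label{mod2}
SW(X,\s) \equiv SW(Y,\tf_+) + SW(Y,\tf_-) \pmod 2.
\end{equation}
If $SW(X,\s)$ is even, then
\begin{equation}\label{mod4}
2\Phi(\iota,\s) \equiv SW(X,\s) - SW(Y,\tf_+) - (-1)^h SW(Y,\tf_-) \pmod 4.
\end{equation}
The two invariants of $Y$ are taken with the same homology orientation and, if $b^+(Y)=1$, in the same chamber.
\end{theorem}

The congruence (\ref{mod2}) is known \cite{Nakamura}. The new statement is (\ref{mod4}), which identifies its error term modulo 4 with an isotopy invariant. The closest earlier result is due to Kang-Park-Taniguchi \cite{KPT}. They express the $\mathrm{Pin}(2)$-equivariant families invariant of a branched covering involution of a $\Z_2$-homology 4-sphere in terms of Miyazawa's real Seiberg-Witten degree, and we owe to them the idea of computing the invariant of a mapping torus from fixed monopoles. Their formula concerns the spin structure on a manifold with $b_2=0$. Theorem \ref{A} gives an invariant for each of many spin$^c$ structures, so it can detect many independent mapping classes at once.

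\begin{theorem}\label{B}
Let $Z$ be a closed, simply connected, minimal symplectic 4-manifold with $b^+(Z)\equiv 3 \pmod 4$. Let $T \subset Z$ be a symplectic torus which is a regular fibre of a cusp neighbourhood and has simply connected complement. For every $r \geq 1$ there is an irreducible symplectic 4-manifold $X$, homeomorphic to the fibre sum $Z \#_T Z$, with free involutions $\iota_0,\dots,\iota_r$ such that
\begin{enumerate}
\item the $\iota_j$ are all topologically isotopic,
\item there is a homomorphism $\mathcal T(X) \to \Z_2^r$ taking $\iota_1\iota_0, \dots, \iota_r\iota_0$ to a basis.
\end{enumerate}
\end{theorem}

One may take $Z = E(2n)$. More generally, let $Z'$ be a simply connected, minimal symplectic 4-manifold containing a symplectic torus of square zero with simply connected complement. Then the fibre sum of $Z'$ with one of $E(2)$ and $E(3)$ satisfies the hypotheses, and $c_1^2(X) = 2c_1^2(Z')$.

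\begin{theorem}\label{C}
The manifold $K3 \# K3 \# (S^2\times S^2)$ has infinitely many free involutions which are topologically conjugate, but whose classes in the smooth mapping class group are pairwise non-conjugate.
\end{theorem}

The involutions in Theorem \ref{C} come from the construction of Kotschick-Morgan-Taubes \cite{KMT} and Ue \cite{Ue}, and are known to be inequivalent as actions. The point is that they remain inequivalent up to isotopy.

These results fall short of producing a simply connected irreducible 4-manifold with infinite Torelli group. In Theorem \ref{B} the smooth structure depends on $r$, and in Theorem \ref{C} the manifold is reducible.

\section{Families Bauer-Furuta invariants}

\subsection{Finite dimensional monopole maps}

Let $X$ be a closed, oriented 4-manifold with $b_1(X)=0$ and $b^+(X)>0$. For a spin$^c$ structure $\s$, let $k$ be the complex index of the Dirac operator, so that $d(\s) = 2k - b^+(X) - 1$. Finite dimensional approximation of the monopole map \cite{BF} gives an $S^1$-equivariant map of one point compactifications
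\[ F : S^{V'} \to S^V, \qquad V' = V'_\C \oplus V'_\R, \quad V = V_\C \oplus V_\R. \]
The circle acts by scalars on the complex summands and trivially on the real ones. We have $\dim_\C V'_\C - \dim_\C V_\C = k$ and $V_\R = V'_\R \oplus H^+(X)$, and $F$ restricts to the inclusion on $V'_\R$.

Assume that $d(\s)=0$ and fix a non-zero $v \in H^+(X)$. The set $F^{-1}(v)$ is compact and disjoint from $V'_\R$. After a small equivariant perturbation near this set, $v$ is a regular value and $F^{-1}(v)$ is a finite union of free orbits. For $x \in F^{-1}(v)$, define an isomorphism
\[ A_x : \R \oplus V \to V' \]
which sends $1 \in \R$ to the generator $ix$ of the circle action at $x$, and which on $V$ inverts $dF_x : (ix)^\perp \to V$. Orient the real summands and give each orbit the sign of $\det A_x$. The signed count of orbits is $SW(X,\s)$, in the chamber of $v$ if $b^+(X)=1$ \cite[Proposition 3.3]{BF}.

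\subsection{Framed tori}

We identify $\pi_n^s$ with the framed bordism group and write $\eta$ for the generator of $\pi_1^s$. A loop of linear isomorphisms will be called \emph{even} if it is trivial in the stable group $\pi_1(SO) = \Z_2$, and \emph{odd} otherwise.

\begin{lemma}\label{tori}
Let $n \in \{1,2\}$ and let $\Lambda \subset \R^n$ be a lattice. Twist the translation invariant stable framing of $\R^n/\Lambda$ by a map $g$ to the general linear group. The result represents $\eta^n$ if $g$ is even along every loop, and zero otherwise.
\end{lemma}
\begin{proof}
In these dimensions, framed bordism agrees with spin bordism. The translation invariant spin structure is the only non-bounding one on a circle or a 2-torus, and $g$ changes it by the class in $H^1(\R^n/\Lambda;\Z_2)$ which records the parity of $g$ along loops.
\end{proof}

Along an orbit in $F^{-1}(v)$, the framing is $\theta \mapsto e^{i\theta}A_x e^{-i\theta}$. This loop has the parity of $k$. We recover the well known fact that the non-equivariant class of $F$ is
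\begin{equation}\label{fibre}
[F] = SW(X,\s)\,\eta \in \pi_1^s \qquad \text{when $k$ is even.}
\end{equation}

\begin{lemma}\label{loop}
Let $J, J'$ be complex structures on real vector spaces $W, W'$ and let $N : W \to W'$ be a real linear isomorphism. The loop
\[ s \mapsto e^{-\pi s J'} N e^{\pi s J}, \qquad 0 \leq s \leq 1, \]
is even if and only if $N$ preserves the complex orientations.
\end{lemma}
\begin{proof}
The parity depends only on the path component of $N$. If $N$ preserves orientation, we may take it complex linear and the loop is constant. Otherwise we may take it conjugate linear on one complex line and complex linear on a complement. The loop is then a full rotation of a single plane.
\end{proof}

\subsection{An invariant of diffeomorphisms}

Now let $X$ be simply connected with $b^+(X) = 4h-1$. Suppose that $d(\s)=0$, so that $k = 2h$, and that $SW(X,\s)$ is even. Let $f$ preserve $\s$ and the orientations of $X$ and $H^+(X)$. Since the gauge group is connected, $f$ lifts to the spin$^c$ structure uniquely up to homotopy.

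The mapping torus of $f$ has a families Bauer-Furuta class \cite{Szymik1,BKBF}. We forget the $S^1$-action. The index bundle is orientable, so after stabilisation the bundles in a finite dimensional approximation can be trivialised. This gives a map
\[ \mathbf F : (\R/\Z)_+ \wedge S^{V'} \to S^V, \]
whose stable class lies in $\pi_1^s \oplus \pi_2^s$. The first component is $[F]$, which vanishes by (\ref{fibre}).

\begin{definition}
The invariant $\Phi(f,\s) \in \pi_2^s = \Z_2$ is the second component of $[\mathbf F]$.
\end{definition}

A change of trivialisation alters the second component by a multiple of $\eta[F] = 0$. Hence $\Phi(f,\s)$ depends only on the isomorphism class of the family. In particular, it is an isotopy invariant and satisfies $\Phi(gfg^{-1}, g_*\s) = \Phi(f,\s)$ for any orientation preserving diffeomorphism $g$. Applying the same construction over a pair of pants shows that
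\begin{equation}\label{additive}
\Phi(f_1f_2,\s) = \Phi(f_1,\s) + \Phi(f_2,\s).
\end{equation}

If $v$ is a regular value of $\mathbf F$, then $\Phi(f,\s)$ is the framed bordism class of the surface $\mathbf F^{-1}(v) \subset \R/\Z \times V'$, where $\R/\Z$ carries its bounding framing. Using the translation invariant framing of $\R/\Z$ instead adds $\eta[F] = 0$. We will use the translation invariant framing.

\section{Formulation for free involutions}

\subsection{The equivariant monopole map}

Let $\iota$ and $\s$ be as in Theorem \ref{A} and write $\pi : X \to Y$ for the covering. The Euler characteristic and signature are multiplicative, so $b^+(X) + 1 = 2(b^+(Y)+1)$. Thus $b^+(Y) = 2h-1$ and the anti-invariant part of $H^+(X)$ has dimension $2h$. It follows that $\iota$ preserves the orientation of $H^+(X)$.

Since $H^1(X;\Z) = 0$ and $H^3(\Z_2;\Z)=0$, the spectral sequence of the covering gives an exact sequence
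\[ 0 \to \Z_2 \to H^2(Y;\Z) \to H^2(X;\Z)^{\iota} \to 0. \]
Hence exactly two spin$^c$ structures $\tf_\pm$ pull back to $\s$. They differ by the flat line bundle of the covering, and each has Dirac index $h$ and expected dimension zero.

Pull back a metric and a reference connection from $(Y,\tf_+)$. Then $\iota$ lifts to an involution $\tau$ of spinors and forms which commutes with $S^1$ and with the monopole map. Set
\[ \tau_+ = \tau, \qquad \tau_- = e^{i\pi}\tau, \]
where $e^{i\pi} \in S^1$ acts only on spinors. The restriction of the monopole map to the fixed points of $\tau_\pm$ is the monopole map of $(Y,\tf_\pm)$. We choose invariant approximating subspaces, as in \cite{Szymik2}. Then $F$ is $S^1 \times \Z_2$-equivariant, and its restriction to the fixed points of $\tau_\pm$ is a finite dimensional monopole map for $(Y,\tf_\pm)$.

Decompose the complex and real summands into eigenspaces of $\tau$,
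\[ V = C_+ \oplus C_- \oplus R_+ \oplus R_-, \]
and likewise for $V'$. Then
\begin{equation}\label{dims}
\begin{gathered}
\dim_\C C'_\pm - \dim_\C C_\pm = h, \\
\dim R_+ - \dim R'_+ = 2h-1, \qquad \dim R_- - \dim R'_- = 2h.
\end{gathered}
\end{equation}
The fixed space of $\tau_\pm$ in $V$ is $C_\pm \oplus R_+$ and its $(-1)$-eigenspace is
\[ W_\pm = C_\mp \oplus R_-. \]
Define $W'_\pm$ in the same way. By (\ref{dims}) we have $\dim W_\pm = \dim W'_\pm$.

After stabilisation we can assume that $R_-$ and $R'_-$ are even dimensional. Choose orthogonal complex structures $J_0, J_0'$ on them, and orientations of $R_+$ and $R_+'$. Together with the complex orientations of $C_\pm$ and $C'_\pm$, these choices orient every space above. Finally, take $v$ in the invariant part $H^+(Y) \subset H^+(X)$.

\subsection{Transversality}

\begin{lemma}\label{trans}
After a small $S^1\times \Z_2$-equivariant perturbation of $F$, the point $v$ is a regular value.
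\end{lemma}
\begin{proof}
Let $U \subset V' - V'_\R$ be an invariant neighbourhood of $F^{-1}(v)$ on which $F$ is finite. We may assume that $F$ is smooth there. Then $F - v$ defines a $\Z_2$-equivariant section $\sigma$, with compact zero set, of the bundle $U \times_{S^1} V$ over $M = U/S^1$. The fixed set in $M$ is $M_+ \sqcup M_-$, where $M_\pm$ is the image of the fixed set of $\tau_\pm$.

Over $M_\pm$, the bundle splits into an invariant part of rank $\dim M_\pm$ and an anti-invariant part of rank $\operatorname{codim} M_\pm$. The restriction of $\sigma$ takes values in the invariant part. Perturb it to have finitely many non-degenerate zeros, and extend the perturbation by averaging.

At each of these zeros, the normal derivative of $\sigma$ maps the normal space to the anti-invariant part. These spaces have equal dimension. We can therefore make the normal derivative invertible by adding a small linear map, cut off by an invariant bump function. Now $\sigma$ is transverse to zero near $M_+ \sqcup M_-$. Elsewhere $\Z_2$ acts freely, and ordinary transversality applies on the quotient.
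\end{proof}

The circles in $F^{-1}(v)$ are now of three kinds: those fixed pointwise by $\tau_+$, those fixed pointwise by $\tau_-$, and pairs exchanged by $\tau$. Let $m_+$ and $m_-$ be the numbers of circles of the first two kinds, and let $a$ be the number of pairs.

If $x$ is fixed by $\tau_\pm$, then $A_x$ commutes with $\tau_\pm$. It is the direct sum of the corresponding isomorphism for $(Y,\tf_\pm)$ and a normal part
\[ N_x : W_\pm \to W'_\pm. \]
Let $e$ be the number of fixed circles, of either kind, for which $N_x$ reverses orientation.

\begin{lemma}\label{count}
We have $m_\pm \equiv SW(Y,\tf_\pm) \pmod 2$ and
\[ SW(X,\s) - SW(Y,\tf_+) - SW(Y,\tf_-) \equiv 2(a+e) \pmod 4. \]
\end{lemma}
\begin{proof}
The invariant $SW(Y,\tf_\pm)$ is a signed count of $m_\pm$ circles, which gives the first claim. A fixed circle has the same sign in $X$ and in $Y$ exactly when $N_x$ preserves orientation. In that case it contributes $0$ to the left hand side, and otherwise it contributes $\pm 2$. The two circles of an exchanged pair have equal signs, since $\tau$ preserves the orientations of $V$ and $V'$. So each pair contributes $\pm 2$.
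\end{proof}

In particular, (\ref{mod2}) holds.

\section{Localised formula}

We now assume that $SW(X,\s)$ is even and compute $\Phi(\iota,\s)$. A finite dimensional approximation for the mapping torus of $\iota$ is obtained by applying $F$ fibrewise to the mapping tori of $\tau$ on $V'$ and $V$.

Let $J$ be the endomorphism of $V$ which equals $i$ on $C_-$, $J_0$ on $R_-$ and zero on $C_+ \oplus R_+$. Put $\gamma_t = e^{\pi t J}$, and define $J'$ and $\gamma'_t$ similarly. These one parameter groups commute with $S^1$ and equal $\tau$ at $t=1$. They trivialise the two mapping tori, and in these trivialisations
\[ \mathbf F(t,x) = \gamma_{-t}F(\gamma'_t x), \qquad t \in \R/\Z. \]
The point $v$ is fixed by $\gamma_t$, so it is a regular value of $\mathbf F$.

Let $(\theta,s) \in \R^2$ act on $V$ by $g(\theta,s) = e^{i\theta}\gamma_{-s}$ and on $V'$ by $g'(\theta,s) = e^{i\theta}\gamma'_{-s}$. Let it act on $\R/\Z$ by translation through $s$. Then $\mathbf F$ is equivariant, and each component of $\mathbf F^{-1}(v)$ is the orbit $\R^2/\Lambda_x$ of a point $(0,x)$ with $F(x)=v$. There is one such torus for each fixed circle and one for each exchanged pair. The lattice $\Lambda_x$ is generated by $(2\pi,0)$ and
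\[ \lambda_x = \begin{cases} (0,2) & \text{if $x$ lies on an exchanged pair,}\\ (0,1) & \text{if $\tau_+x = x$,}\\ (\pi,1) & \text{if $\tau_-x=x$.}\end{cases} \]

\begin{proposition}\label{local}
For $x$ on a fixed circle, set $e_x = 0$ if $N_x$ preserves orientation and $e_x=1$ otherwise. The class of the framed torus through $(0,x)$ is
\[ \begin{cases} \eta^2 & \text{if $x$ lies on an exchanged pair,}\\ (1+e_x)\,\eta^2 & \text{if $\tau_+x=x$,}\\ (1+e_x+h)\,\eta^2 & \text{if $\tau_-x=x$.}\end{cases} \]
\end{proposition}
\begin{proof}
Let $B : \R^2 \oplus V \to \R \oplus V'$ be given by the infinitesimal action at $(0,x)$ on the first summand and by $A_x$ on the second. By equivariance, the framing of the torus is obtained from its translation invariant framing by the map
\[ (\theta,s) \mapsto g'(\theta,s)\, B\, g(\theta,s)^{-1}. \]
Here $g$ and $g'$ act trivially on the summands $\R^2$ and $\R$. Along $(2\pi,0)$ this loop has the parity of $k = 2h$, so it is even. By Lemma \ref{tori}, the torus represents $\eta^2$ if and only if the loop along $\lambda_x$ is also even.

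Suppose that $\lambda_x = (0,2)$. Along this segment, $g$ and $g'$ are themselves loops, with the parities of $\frac12\dim W_+$ and $\frac12 \dim W'_+$. These numbers are equal, so the loop is even.

Suppose that $\lambda_x = (0,1)$. Then $B$ commutes with $\tau_+$. The loop is constant on the fixed part, and on $W_+$ it is $s \mapsto e^{-\pi sJ'}N_xe^{\pi sJ}$. Its parity is $e_x$ by Lemma \ref{loop}.

Suppose that $\lambda_x = (\pi,1)$. Then $B$ commutes with $\tau_-$. We have $g(\pi s,s) = e^{-\pi s\hat J}$, where $\hat J$ equals $-i$ on $C_+$, $J_0$ on $R_-$ and zero on $C_- \oplus R_+$. Again the loop is constant on the fixed part, and on $W_-$ it is $s \mapsto e^{-\pi s\hat J'}N_xe^{\pi s\hat J}$. The orientation of $W_-$ defined by $\hat J$ differs from the chosen one by $(-1)^{\dim_\C C_+}$, and similarly for $W'_-$. By (\ref{dims}) and Lemma \ref{loop}, the parity is $e_x + h$.
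\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Summing Proposition \ref{local} over the components gives
\[ \Phi(\iota,\s) \equiv a + e + m_+ + m_- + h\,m_- \pmod 2. \]
By Lemma \ref{count} we have $m_+ + m_- \equiv SW(X,\s) \equiv 0 \pmod 2$. The same lemma then gives
\[ 2\Phi(\iota,\s) \equiv SW(X,\s) - SW(Y,\tf_+) - SW(Y,\tf_-) + 2h\,SW(Y,\tf_-) \pmod 4, \]
which is (\ref{mod4}). Both $SW(X,\s)$ and $SW(Y,\tf_+) \pm SW(Y,\tf_-)$ are even, so reversing the homology orientation of $X$ or of $Y$ does not affect the formula.
\end{proof}

\section{Exotic diffeomorphisms from free involutions}

\subsection{Surgery formulae}

For a 4-manifold $Y$ with $b_1(Y)=0$ and $b^+(Y)>1$, write
\[ \SWp(Y) = \sum_{\tf} SW(Y,\tf)\,e^{c_1(\tf)} \in \Z[H_2(Y;\Q)], \]
using Poincar\'e duality. In the situation of Theorem \ref{A}, the coefficient of $e^{c_1(\s)}$ in $\pi^*\SWp(Y)$ is $SW(Y,\tf_+) + SW(Y,\tf_-)$.

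Let $\Sigma \subset Y$ be a torus with neighbourhood $S^1 \times (S^1 \times D^2)$, and let $K$ be a knot with exterior $E_K$ and symmetrised Alexander polynomial $\Delta_K$. Knot surgery replaces $S^1\times D^2$ by $E_K$, matching the meridian of $K$ with $S^1$ and its longitude with $\partial D^2$. We use two standard formulae, each valid up to an overall sign.
\begin{enumerate}
\item If $[\Sigma] \neq 0$ in $H_2(Y;\Q)$, then knot surgery multiplies $\SWp(Y)$ by $\Delta_K(e^{2[\Sigma]})$. This is due to Fintushel-Stern \cite{FSknot}. In this generality it follows from the gluing theorem of Taubes \cite{Taubes} together with \cite{MT}.
\item If moreover $\Sigma$ is a regular fibre of a cusp neighbourhood, then a logarithmic transform of multiplicity two along $\Sigma$ multiplies $\SWp(Y)$ by $e^{[\Sigma]/2} + e^{-[\Sigma]/2}$ \cite{FSblow,MMS}.
\end{enumerate}

\subsection{Construction of the involutions}

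Let $Z$ and $T$ be as in Theorem \ref{B}, and let $Z^\circ$ be the complement of a product neighbourhood of $T$. Regard $S^1$ as the unit circle in $\C$ and let $P = \{\zeta \in \C : \frac12 \leq |\zeta| \leq 2\}$. The involution
\[ \iota(w,z,\zeta) = (-w,z,\zeta^{-1}) \]
of $S^1\times S^1\times P$ is free, preserves orientation and exchanges the two boundary components. Attach a copy of $Z^\circ$ to one component by a product map, and a second copy to the other by the composite of that map with $\iota$. The result is $\bar X = Z \#_T Z$, and $\iota$ extends by exchanging the copies of $Z^\circ$. Write $\Sigma$ for the class of the tori $S^1 \times S^1 \times \{\zeta\}$.

The quotient $\bar Y$ is obtained from $Z$ by logarithmic transforms of multiplicity two along two parallel copies of $T$. The multiple fibres are the images of the tori over $\zeta = \pm 1$. Each of their classes pulls back to $\Sigma$, while $\pi^*[T] = 2\Sigma$.

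Choose distinct odd primes $q_1,\dots,q_r$. Let $K_j$ be the $(2,q_j)$ torus knot and $\Delta_j$ its Alexander polynomial. Choose interior points $\zeta_j \in P$ such that the points $\zeta_j^{\pm1}$ and $\pm 1$ are all distinct. We define manifolds $X_0,\dots,X_r$ by knot surgery on $\bar X$, always taking the $w$-circle as the product factor and the $z$-circle as the meridian.
\begin{itemize}
\item For $X_0$, use $K_j$ over both $\zeta_j$ and $\zeta_j^{-1}$, for every $j$.
\item For $X_i$ with $i \geq 1$, do the same for every $j \neq i$, and use $K_i$ over both $1$ and $-1$.
\end{itemize}
We parametrise the discs about $\zeta_j$ and $\zeta_j^{-1}$ so that they correspond under inversion. About $\pm1$ we use coordinates $\xi$ in which inversion is $\xi \mapsto -\xi$.

\begin{lemma}\label{quot}
The involution $\iota$ extends to a free involution $\iota_i$ of $X_i$. The quotient $Y_0$ is obtained from $\bar Y$ by knot surgery with each $K_j$ along a regular fibre. For $i\geq 1$, the quotient $Y_i$ is obtained by using each $K_j$ with $j \neq i$ along a regular fibre and $K_i$ along both multiple fibres.
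\end{lemma}
\begin{proof}
Over $\zeta_j^{\pm1}$, exchange the two copies of $S^1\times E_{K_j}$ by $(w,y) \mapsto (-w,y)$.

Over $\pm1$, use the circle action on $S^3$ for which $K_i$ is a principal orbit. Its orbits on $\partial E_{K_i}$ have slope $2q_i$, so the boundary can be parametrised to make the action
\[ u\cdot(z,\xi) = (u^{2q_i}z, u\xi). \]
The same formula defines an action on the solid torus being removed. Since $(-1)\cdot(z,\xi) = (z,-\xi)$, the free involution $(w,y) \mapsto (-w,(-1)\cdot y)$ of $S^1 \times E_{K_i}$ extends $\iota$.

The diffeomorphism $(w,y) \mapsto (w, w^{-1}\cdot y)$ conjugates this involution to $(w,y) \mapsto (-w,y)$. The same is true with the solid torus in place of $E_{K_i}$, and the two conjugating maps agree on the boundary. So in the quotient, $(S^1/\pm1)\times (S^1\times D^2)$ is replaced by $(S^1/\pm1)\times E_{K_i}$. This is knot surgery along the multiple fibre.
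\end{proof}

There is an isotopy of $P$, fixed near the boundary, which carries the parametrised discs used for $X_0$ to those used for $X_i$ and respects their knot labels. Its end map induces a diffeomorphism $X_0 \to X_i$ which is the identity on both copies of $Z^\circ$. We use it to regard every $\iota_i$ as an involution of $X = X_0$.

\begin{lemma}\label{top}
The manifold $X$ is simply connected, symplectic, irreducible and homeomorphic to $\bar X$. The involutions $\iota_i$ all induce the same map on $H_2(X;\Z)$.
\end{lemma}
\begin{proof}
The $w$- and $z$-circles are null-homotopic in $Z^\circ$. A knot group is normally generated by a meridian, so each $\pi_1(S^1\times E_{K_j})$ has trivial image in $\pi_1(X)$. In particular, the loops around the marked discs in $P$ are trivial. The boundary loops of $P$ are trivial in the copies of $Z^\circ$. Hence $\pi_1(X)=1$ by van Kampen's theorem.

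Collapsing the knot exteriors to solid tori gives maps $X_i \to \bar X$ which induce isomorphisms of intersection forms. By Freedman's theorem, $X$ is homeomorphic to $\bar X$. Torus knots are fibred, so $X$ is an iterated symplectic sum along tori \cite{Gompf2} of two copies of $Z$ and aspherical surface bundles over the torus. All summands are minimal and none is ruled. Therefore $X$ is minimal \cite{Usher} and hence irreducible \cite{HK}.

Use the collapsing maps to identify homology groups. A class orthogonal to $\Sigma$ can be represented away from the surgery regions. There, $\iota_i$ agrees with $\iota$, and the identification $X_0 \to X_i$ agrees with a diffeomorphism of $\bar X$ isotopic to the identity. So $\iota_i\iota_0$ acts trivially on $\Sigma^\perp$. An isometry with this property has the form $\alpha \mapsto \alpha + c\,(\alpha\cdot\Sigma)\Sigma$ for some $c \in \Q$. Since $\Sigma^2 = 0$, it changes $\alpha^2$ by $2c(\alpha\cdot\Sigma)^2$. As $\Sigma \neq 0$, we conclude that $c=0$.
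\end{proof}

\subsection{Calculation of the invariants}

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) follows from Lemma \ref{top} and \cite{Quinn,GGHKP}. For part (2), note that $b^+(Y_i) = b^+(Z) \equiv 3 \pmod 4$, so $h$ is even.

The canonical class $K_Z$ is orthogonal to $[T]$, so it is represented by a rational cycle outside the cusp neighbourhood. The class $[T]$ is primitive because $Z - T$ is simply connected. Hence the characteristic classes on the line $K_Z + \Q[T]$ differ from $K_Z$ by even multiples of $[T]$. The part of $\SWp(Z)$ supported on this line is therefore $e^{K_Z}p(e^{2[T]})$ for a Laurent polynomial $p$. By Taubes' theorem \cite{Taubes94}, the constant term of $p$ is $\pm1$.

Put $t = e^{2\Sigma} = \pi^*e^{[T]}$. Write $e^{\pi^*K_Z}N_i(t)$ for the part of $\pi^*\SWp(Y_i)$ supported on the line $\pi^*K_Z + \Q\Sigma$. By Lemma \ref{quot} and the surgery formulae, for suitable homology orientations we have
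\begin{align*}
N_0(t) &= p(t^2)\,(t+2+t^{-1})\prod_j \Delta_j(t^2),\\
N_i(t) &= p(t^2)\,(t+2+t^{-1})\,\Delta_i(t)^2\prod_{j\neq i} \Delta_j(t^2), \qquad i \geq 1.
\end{align*}
Since $N_0 \neq 0$, one of the classes $\pi^*K_Z + 2m\Sigma$ is characteristic, and so they all are. Let $\s_m$ be the corresponding spin$^c$ structure on $X$. It is invariant under every $\iota_i$. It has $d(\s_m)=0$, since $c_1(\s_m)^2 = 2K_Z^2 = 2\chi(X)+3\sigma(X)$.

Modulo 2, the polynomial $N_0$ contains only odd powers of $t$. By (\ref{mod2}), it follows that $SW(X,\s_m)$ is even whenever $m$ is even. We obtain a homomorphism
\[ \Psi : \mathcal T(X) \to \prod_{m \text{ even}} \Z_2\, t^m, \qquad \Psi(f) = \sum_{m \text{ even}} \Phi(f,\s_m)\,t^m. \]
By (\ref{additive}) and (\ref{mod4}), the series $\Psi(\iota_i\iota_0)$ is the even part of $\frac12(N_i - N_0)$, reduced modulo 2.

Write $\Delta_i = E_i + O_i$ as the sum of its even and odd parts. The polynomial $\frac12(\Delta_i(t)^2 - \Delta_i(t^2))$ has integer coefficients, and its odd part is $E_iO_i$. Hence
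\[ \Psi(\iota_i\iota_0) = p(t^2)\,(t+t^{-1})\,G_i, \qquad G_i = E_iO_i\prod_{j\neq i}\Delta_j^2 \in \Z_2[t,t^{-1}]. \]
The common factor is non-zero, so it remains to show that $G_1, \dots, G_r$ are linearly independent. Modulo 2 and up to powers of $t$, we have
\[ \Delta_i = \frac{t^{q_i}-1}{t-1}, \qquad E_iO_i = \frac{(t^{q_i+1}-1)(t^{q_i-1}-1)}{(t^2-1)^2}. \]
Let $\omega_i$ be a primitive $q_i$-th root of unity in an algebraic closure of $\Z_2$. Then $\Delta_j(\omega_i)=0$ if and only if $j=i$, and $E_iO_i$ does not vanish at $\omega_i$. So $G_j(\omega_i) \neq 0$ if and only if $j = i$, which proves independence. Composing $\Psi$ with a linear projection onto the span of the $\Psi(\iota_i\iota_0)$ gives the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For odd $n \geq 1$, let $Z_n$ be the elliptic surface obtained from $K3$ by a logarithmic transform of multiplicity $n$. It is homeomorphic to $K3$ and has exactly $n$ basic classes, each with invariant $\pm1$ \cite{FSblow}. Moreover, $Z_n \# (S^2\times S^2)$ is diffeomorphic to $K3 \# (S^2\times S^2)$ \cite{Gompf1}.

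Let $Q$ be the quotient of $S^2\times S^2$ by the antipodal map on both factors. This is a rational homology sphere with fundamental group $\Z_2$. The universal cover of $Y_n = Z_n \# Q$ is
\[ Z_n \# Z_n \# (S^2\times S^2) \cong K3 \# K3 \# (S^2\times S^2) = X. \]
Let $\iota_n$ be the resulting involution of $X$. The $Y_n$ are all homeomorphic, so the $\iota_n$ are topologically conjugate.

Here $h=2$, and all Seiberg-Witten invariants of $X$ vanish. Each pair $\tf_\pm$ is obtained by summing a single spin$^c$ structure $\mathfrak u$ on $Z_n$ with the two spin$^c$ structures on $Q$. Since $b_1(Q)=b_2(Q)=0$, the connected sum formula \cite{KMT,Bauer} gives
\[ SW(Y_n,\tf_+) = SW(Y_n,\tf_-) = SW(Z_n,\mathfrak u). \]
By Theorem \ref{A}, we have $\Phi(\iota_n,\s) \equiv SW(Z_n,\mathfrak u) \pmod 2$. So there are exactly $n$ spin$^c$ structures $\s$ of expected dimension zero which are fixed by $\iota_n$ and satisfy $\Phi(\iota_n,\s) \neq 0$. This number depends only on the conjugacy class of $\iota_n$ in the mapping class group.
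\end{proof}

The manifold $X$ in Theorem \ref{B} has room for only finitely many of our involutions, because each one uses a factor of its Seiberg-Witten polynomial. To reach an infinite Torelli group by this method, one would need a single irreducible manifold which covers infinitely many quotients with different Seiberg-Witten invariants modulo 4. We do not know whether such a manifold exists.

\begin{thebibliography}{99}
\bibitem{Baraglia} D. Baraglia, Exotic diffeomorphisms of reducible 4-manifolds with odd $b_+$, arXiv:2606.31295.
\bibitem{BKglue} D. Baraglia and H. Konno, A gluing formula for families Seiberg-Witten invariants, Geom. Topol. 24 (2020).
\bibitem{BKBF} D. Baraglia and H. Konno, On the Bauer-Furuta and Seiberg-Witten invariants of families of 4-manifolds, J. Topol. 15 (2022).
\bibitem{BKirr} D. Baraglia and H. Konno, Irreducible 4-manifolds can admit exotic diffeomorphisms, arXiv preprint (2024).
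\bibitem{Bauer} S. Bauer, A stable cohomotopy refinement of Seiberg-Witten invariants II, Invent. Math. 155 (2004).
\bibitem{BF} S. Bauer and M. Furuta, A stable cohomotopy refinement of Seiberg-Witten invariants I, Invent. Math. 155 (2004).
\bibitem{FSblow} R. Fintushel and R. Stern, Rational blowdowns of smooth 4-manifolds, J. Differential Geom. 46 (1997).
\bibitem{FSknot} R. Fintushel and R. Stern, Knots, links, and 4-manifolds, Invent. Math. 134 (1998).
\bibitem{GGHKP} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, Pseudo-isotopies of simply connected 4-manifolds, Forum Math. Pi 14 (2026).
\bibitem{Gompf1} R. Gompf, Sums of elliptic surfaces, J. Differential Geom. 34 (1991).
\bibitem{Gompf2} R. Gompf, A new construction of symplectic manifolds, Ann. of Math. 142 (1995).
\bibitem{HK} M. Hamilton and D. Kotschick, Minimality and irreducibility of symplectic four-manifolds, Int. Math. Res. Not. (2006).
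\bibitem{KPT} S. Kang, J. Park and M. Taniguchi, Exotic diffeomorphisms and psc metrics on the 4-sphere, arXiv:2611.37808.
\bibitem{KMT} D. Kotschick, J. Morgan and C. Taubes, Four-manifolds without symplectic structures but with nontrivial Seiberg-Witten invariants, Math. Res. Lett. 2 (1995).
\bibitem{KM} P. Kronheimer and T. Mrowka, The Dehn twist on a sum of two K3 surfaces, Math. Res. Lett. 27 (2020).
\bibitem{MT} G. Meng and C. Taubes, SW $=$ Milnor torsion, Math. Res. Lett. 3 (1996).
\bibitem{MMS} J. Morgan, T. Mrowka and Z. Szab\'o, Product formulas along $T^3$ for Seiberg-Witten invariants, Math. Res. Lett. 4 (1997).
\bibitem{Nakamura} N. Nakamura, Mod $p$ equality theorem for Seiberg-Witten invariants under $\Z_p$-actions, Tokyo J. Math. 37 (2014).
\bibitem{Quinn} F. Quinn, Isotopy of 4-manifolds, J. Differential Geom. 24 (1986).
\bibitem{Ruberman} D. Ruberman, An obstruction to smooth isotopy in dimension 4, Math. Res. Lett. 5 (1998).
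\bibitem{Szymik1} M. Szymik, Characteristic cohomotopy classes for families of 4-manifolds, Forum Math. 22 (2010).
\bibitem{Szymik2} M. Szymik, Bauer-Furuta invariants and Galois symmetries, Q. J. Math. 63 (2012).
\bibitem{Taubes94} C. Taubes, The Seiberg-Witten invariants and symplectic forms, Math. Res. Lett. 1 (1994).
\bibitem{Taubes} C. Taubes, The Seiberg-Witten invariants and 4-manifolds with essential tori, Geom. Topol. 5 (2001).
\bibitem{Tomlin} J. Tomlin, A general connected sum formula for the families Seiberg-Witten invariant, arXiv preprint (2025).
\bibitem{Ue} M. Ue, Exotic group actions in dimension four and Seiberg-Witten theory, Proc. Japan Acad. Ser. A 74 (1998).
\bibitem{Usher} M. Usher, Minimality and symplectic sums, Int. Math. Res. Not. (2006).
\end{thebibliography}

\end{document}
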